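\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\bar B}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short way to see\\ the fundamental frequency of a drum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya and Shubin proved that the bottom of the Dirichlet spectrum of an arbitrary open set is comparable with the inverse square of its interior capacitary radius, for every value $\ga\in(0,1)$ of the negligibility parameter. We give a short proof which works directly from the variational definitions of the spectral bottom and of the capacity. Each of the two bounds comes from one explicit test function. Both constants are improved. The upper one is best possible in dimension three, and asymptotically best possible in every dimension $n\ge3$ as $\ga\to1$.
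\end{abstract}

\section{Main result}\label{S:main}

Let $\Om$ be a nonempty open subset of $\R^n$, $n\ge3$. (For the plane see Section~\ref{SS:plane}.) The fundamental frequency of $\Om$, that is, the bottom of the spectrum of $-\Delta$ with the Dirichlet condition, is
\begin{equation}\label{E:la}
\la(\Om)=\inf_{0\ne u\in C_0^\infty(\Om)}\frac{\int|\nabla u|^2dx}{\int u^2dx}.
\end{equation}
All functions are real-valued, and integrals with no domain indicated are taken over $\R^n$.

The radius of the largest ball inside $\Om$ does not control $\la(\Om)$: deleting a fine lattice of points makes this radius small and leaves $\la(\Om)$ unchanged. One has to admit balls which meet the complement of $\Om$ in a set of relatively small Wiener capacity. Writing $\bB_r$ for a closed ball of radius $r$ with any center, define the \emph{interior capacitary radius} by
\[
r_{\Om,\ga}=\sup\{r>0\mid \capa(\bB_r\setminus\Om)\le\ga\capa(\bB_r)\ \text{for some }\bB_r\}.
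\]
The following is Theorem 1.1 of Maz'ya and Shubin \cite{MS}, with new constants.

\begin{theorem}\label{T:main}
For every $\ga\in(0,1)$ and every nonempty open set $\Om\subset\R^n$,
\begin{equation}\label{E:main}
\frac{n(n-2)}{(n+1)^2}\,\ga\,r_{\Om,\ga}^{-2}\ \le\ \la(\Om)\ \le\ \frac{\pi^2(n-2)^2}{(1-\ga)^2}\,r_{\Om,\ga}^{-2}.
\end{equation}
\end{theorem}

In particular, $\la(\Om)>0$ exactly when $r_{\Om,\ga}<\infty$, whichever $\ga$ is used. The proof also gives a quantitative form of Corollary 1.4 in \cite{MS}.

\begin{corollary}\label{C:cap}
Suppose that a closed set $E\subset\R^n$ satisfies $\capa(E\cap\bB_r)\ge\ga\capa(\bB_r)$ for all balls of some fixed radius $r$. Then for all balls of any radius $R$,
\[
\capa(E\cap\bB_R)\ge\Bigl(1-\frac{\pi n}{\sqrt\ga}\,\frac rR\Bigr)\capa(\bB_R).
\]
\end{corollary}

For small $\ga$, estimates of the form \eqref{E:main} go back to Maz'ya; see \cite[Chapters 10 and 11]{Mazya}. The whole range of $\ga$ was reached in \cite{MS}. Bozzola and Brasco \cite{BB} simplified some steps of that proof and extended the result to the $p$-Laplacian. The lower bound has recently been recovered from a capacitary Hardy inequality \cite{CXYYZ}. These arguments are compared with ours in Section~\ref{SS:earlier}.

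Our proof consists of two independent lemmas. For the lower bound we test the capacity of $\bB_r(y)\setminus\Om$ with a cut-off multiple of $u(y)-u(\cdot)$ and integrate over $y$. Testing a capacity with a cut-off multiple of a constant minus $u$ is Maz'ya's device \cite[Chapter 10]{Mazya}, and integration over translations is Lieb's \cite{Lieb}. Our observation is that the constant may be taken to be the value $u(y)$ instead of a mean of $u$. Then neither a local Poincar\'e inequality nor a covering is needed.

For the upper bound we use, as in \cite{MS}, a cut-off multiple of $1-v$. As in \cite{BB}, $v$ is a test function for the capacity and not the equilibrium potential. Our contribution is the cut-off $(\sin t)/t$. With this choice the classical identity of Jacobi, also known as the ground state representation (see \cite{FS}), compares the two variational problems directly. No norm of the test function has to be estimated, and there is no parameter to adjust.

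\section{Preliminaries on capacity}\label{S:prelim}

Let $\Lip_c(\R^n)$ be the space of Lipschitz functions with compact support. The Wiener capacity of a compact set $F\subset\R^n$ is
\begin{equation}\label{E:cap}
\capa(F)=\inf\Bigl\{\int|\nabla v|^2dx\Bigm| v\in\Lip_c(\R^n),\ v|_F=1\Bigr\}.
\end{equation}
For a ball, $\capa(\bB_r)=(n-2)\om_nr^{n-2}$, where $\om_n$ is the area of the unit sphere. Nothing else about capacity will be used.

The classes of test functions in \eqref{E:cap} and \eqref{E:la} can be enlarged in the usual way. First,
\begin{equation}\label{E:test-cap}
a^2\capa(F)\le\int|\nabla v|^2dx
\end{equation}
for every Lipschitz $v\in H^1(\R^n)$ which equals a constant $a$ on $F$. (Multiply $v$ by cut-offs at infinity and use homogeneity.) Second,
\begin{equation}\label{E:test-la}
\la(\Om)\int u^2dx\le\int|\nabla u|^2dx
\end{equation}
for every $u\in\Lip_c(\R^n)$ which vanishes outside $\Om$. (Mollify $(|u|-\eps)_+$, which has compact support in $\Om$, and let $\eps\to0$.)

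Both lemmas will be stated in terms of
\[
\theta_\Om(r)=\inf_{y\in\R^n}\frac{\capa(\bB_r(y)\setminus\Om)}{\capa(\bB_r)}\in[0,1],
\]
where $\bB_r(y)$ has center $y$. Since $\theta_\Om(r)=\theta_{\Om/r}(1)$ and $r^2\la(\Om)=\la(\Om/r)$, it is enough to prove them for $r=1$.

\section{Lower bound}\label{S:lower}

\begin{lemma}\label{L:lower}
For every $r>0$,
\[
\frac{n(n-2)}{(n+1)^2}\,\theta_\Om(r)\le r^2\la(\Om).
\]
\end{lemma}

\noindent\textbf{Proof.} Let $r=1$, $u\in C_0^\infty(\Om)$ and $\eta(z)=\min\{1,|z|^{-n-1}\}$. For each $y\in\R^n$ the function
\[
z\mapsto\eta(z)\bigl(u(y)-u(y+z)\bigr)
\]
equals $u(y)$ whenever $|z|\le1$ and $y+z\notin\Om$. So \eqref{E:test-cap} gives
\[
\theta_\Om(1)\capa(\bB_1)\,u(y)^2\le\int\bigl|\bigl(u(y)-u(y+z)\bigr)\nabla\eta(z)-\eta(z)\nabla u(y+z)\bigr|^2dz.
\]
Integrate over $y$ and change the order of integration. Let $\|\cdot\|$ be the norm in $L^2(\R^n)$. The formula $u(y+z)-u(y)=\int_0^1z\cdot\nabla u(y+\tau z)\,d\tau$ shows that $\|u(\cdot+z)-u\|\le|z|\,\|\nabla u\|$. Hence, by the triangle inequality in $L^2(dy)$,
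\begin{equation}\label{E:average}
\theta_\Om(1)\capa(\bB_1)\,\|u\|^2\le\|\nabla u\|^2\int\bigl(|z|\,|\nabla\eta|+\eta\bigr)^2dz.
\end{equation}
The last integral equals $\om_n/n+(n+2)\om_n=(n+1)^2\om_n/n$, while $\capa(\bB_1)=(n-2)\om_n$. The lemma follows from \eqref{E:la}. $\square$

\section{Upper bound}\label{S:upper}

\begin{lemma}\label{L:upper}
For every $r>0$,
\[
\bigl(1-\theta_\Om(r)\bigr)\,r\sqrt{\la(\Om)}\le\pi(n-2).
\]
\end{lemma}

\noindent\textbf{Proof.} Let $r=1$, and put $\la=\la(\Om)$ and $k=\sqrt\la/(n-2)$. We may assume $k>\pi$. The claim is then $\theta_\Om(1)\ge\beta$, where $\beta=1-\pi/k\in(0,1)$. Take any unit ball $\bB_1$, place the origin at its center, and let $v\in\Lip_c(\R^n)$ equal $1$ on $\bB_1\setminus\Om$. We have to show that $\int|\nabla v|^2dx\ge\beta\capa(\bB_1)$.

\medskip\noindent\textbf{A.} The function $t=k(|x|^{n-2}-\beta)$ increases from $0$ to $\pi$ as $|x|$ goes from $s=\beta^{1/(n-2)}$ to $1$. For $|x|>s$ set
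\[
g=|x|^{2-n}\,t,\qquad
\phi=\begin{cases}|x|^{2-n}\sin t,&|x|\le1,\\ 0,&|x|>1.\end{cases}
\]
Differentiation gives $\Delta\bigl(|x|^{2-n}f(t)\bigr)=\la|x|^{n-4}f''(t)$ for any smooth $f$. In particular, $-\Delta\phi=\la|x|^{2n-6}\phi$ for $s<|x|<1$. Thus, off the unit sphere,
\begin{equation}\label{E:pair}
0\le\phi\le g,\qquad\Delta g=0,\qquad-\Delta\phi\le\la\phi.
\end{equation}
Put $h=1-v$, and define $u=h$ for $|x|\le s$ and $u=h\phi/g$ for $|x|>s$. Since $\phi/g=(\sin t)/t$ for $s<|x|\le1$, the function $u$ is Lipschitz. It vanishes outside $\bB_1$ and on $\bB_1\setminus\Om$, so it satisfies \eqref{E:test-la}.

\medskip\noindent\textbf{B.} For $|x|>s$ we have $h=gw$ and $u=\phi w$, where $w=h/g$. The product rule gives Jacobi's identity
\[
|\nabla(\psi w)|^2=\psi^2|\nabla w|^2-w^2\psi\Delta\psi+\dv(w^2\psi\nabla\psi).
\]
Write it for $\psi=g$ and for $\psi=\phi$, and subtract. By \eqref{E:pair}, almost everywhere in $|x|>s$,
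\begin{equation}\label{E:div}
|\nabla h|^2-|\nabla u|^2+\la u^2\ge\dv X,\qquad X=\tfrac12w^2\,\nabla(g^2-\phi^2).
\end{equation}
The field $X$ is locally Lipschitz in $|x|>s$, because $\phi\nabla\phi$ vanishes on the unit sphere. As $|x|\downarrow s$ it tends to zero uniformly, because $w^2=O(t^{-2})$ and $\nabla(t^2-\sin^2t)=O(t^3)$. For large $|x|$ we have $h=1$ and $\phi=0$, so $X=\nabla g/g$ with $g=k(1-\beta|x|^{2-n})$. The flux of $X$ through a large sphere $|x|=R$ is therefore
\[
\frac{\beta(n-2)\om_n}{1-\beta R^{2-n}}\ge\beta\capa(\bB_1).
\]
Integrate \eqref{E:div} over $s+\eps<|x|<R$ and let $\eps\to0$. The left side of \eqref{E:div} equals $\la u^2\ge0$ for $|x|<s$ and vanishes for $|x|>R$. Consequently,
\[
\int|\nabla v|^2dx\ge\beta\capa(\bB_1)+\int\bigl(|\nabla u|^2-\la u^2\bigr)dx\ge\beta\capa(\bB_1),
\]
where the last step is \eqref{E:test-la}. $\square$

\bigskip\noindent\textbf{Proof of Theorem \ref{T:main}.} If $r>r_{\Om,\ga}$, then $\theta_\Om(r)\ge\ga$. Applying Lemma~\ref{L:lower} and letting $r\downarrow r_{\Om,\ga}$, we get the first inequality in \eqref{E:main}. It is trivial when $r_{\Om,\ga}=\infty$.

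If $r$ belongs to the set whose supremum is $r_{\Om,\ga}$, then $\theta_\Om(r)\le\ga$, and Lemma~\ref{L:upper} gives $(1-\ga)\,r\sqrt{\la(\Om)}\le\pi(n-2)$. Taking the supremum over such $r$, finite or not, we get the second inequality. $\square$

\bigskip\noindent\textbf{Proof of Corollary \ref{C:cap}.} We may assume that $\Om=\R^n\setminus E$ is nonempty. Apply Lemma~\ref{L:lower} with radius $r$ and Lemma~\ref{L:upper} with radius $R$, and use $(n+1)^2(n-2)\le n^3$. $\square$

\section{Further remarks}

\subsection{Earlier proofs and their constants}\label{SS:earlier}

The lower bound in \cite{MS} rests on a local capacitary Poincar\'e inequality, proved by the Kelvin transform and spherical harmonics, and on a covering of $\R^n$ by balls with bounded multiplicity $N$. In \cite{BB} the covering is replaced by a tiling with cubes, and the local inequality remains the key step. A lower bound in terms of the capacity of the complement in balls was also obtained by McKenna and Rao \cite{MR}. Gallagher \cite{Gallagher} characterized the positivity of $\la(\Om)$ by a related radius, using bounded subharmonic functions.

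Frank and Larson \cite{FL} deduced Lieb's bound, in which measure replaces capacity, from a Hardy inequality. Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ} did the same for the capacitary bound, by means of killed Brownian motion and Maz'ya's isocapacitary criterion. See \cite{CFXYYZ,Hara} for extensions. These Hardy inequalities allow the radius to vary from point to point, which Lemma~\ref{L:lower} does not attempt.

For the upper bound, both \cite{MS} and \cite{BB} estimate the numerator and the denominator of a Rayleigh quotient separately, and then adjust the width of a spherical layer. In \cite{MS} this involves smooth approximation of $\bB_r\setminus\Om$, equilibrium measures and the Newton potential of the layer. In \cite{BB} it involves a sharp $L^1$--$L^p$ inequality of Poincar\'e type. Inequality \eqref{E:div} replaces these steps.

The constants obtained in \cite{MS} are
\[
c=\frac{\ga n^2(n-2)}{4(n^2-2)N},\qquad C=\frac{32}{(1-\ga)^2\kappa^3},\qquad
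\kappa=\min\Bigl\{\frac1{4(n-1)},\frac{1-\ga}{2(4n-5)\ga}\Bigr\}.
\]
Since $N\ge n+1$ by Lebesgue's covering theorem, both constants in \eqref{E:main} are better for all $n\ge3$ and all $\ga$. The lower one is at least $3\ga/16$ in every dimension. The growth of the upper one as $\ga\to1$ is reduced from $(1-\ga)^{-5}$ to $(1-\ga)^{-2}$.

\subsection{Sharpness of the upper bound}

Let $s=\ga^{1/(n-2)}$ and $\Om=\{s<|x|<1+\eps\}$. For balls centered at the origin, $\bB_1\setminus\Om=\bB_s$, so $r_{\Om,\ga}\ge1$. Write $u\in C_0^\infty(\Om)$ on each ray as $\rho^{(1-n)/2}f(\rho)$, where $\rho=|x|$. Then
\[
\int_s^{1+\eps}|\partial_\rho u|^2\rho^{n-1}d\rho
=\int_s^{1+\eps}\Bigl(f'^2+\frac{(n-1)(n-3)}{4\rho^2}f^2\Bigr)d\rho,
\]
whence $\la(\Om)\ge\pi^2(1+\eps-s)^{-2}$. So no constant smaller than
\[
\pi^2\bigl(1-\ga^{1/(n-2)}\bigr)^{-2}
\]
can stand on the right of \eqref{E:main}. This number equals our constant when $n=3$. For every $n\ge3$ the ratio of the two tends to $1$ as $\ga\to1$.

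The example also explains the choices in Section~\ref{S:upper}. Up to a factor, $g$ is one minus the equilibrium potential of $\bB_s$. For $n=3$, $\phi$ is the first eigenfunction of the shell $s<|x|<1$, normalized to have the same slope as $g$ on the inner sphere.

\subsection{Plane domains}\label{SS:plane}

For $n=2$ the infimum \eqref{E:cap} is zero. Following \cite{BB}, one measures subsets of $\bB_r$ by the capacity relative to the concentric disc $B_{2r}$, that is, the test functions must vanish outside $B_{2r}$. Then $\capa(\bB_r)=2\pi/\log2$, and our proof gives
\begin{equation}\label{E:plane}
\frac\ga5\,r_{\Om,\ga}^{-2}\le\la(\Om)\le\frac{100}{(1-\ga)^2}\,r_{\Om,\ga}^{-2}.
\end{equation}

Indeed, in Lemma~\ref{L:lower} take $\eta=\min\{1,(2-|z|)_+\}$. The integral in \eqref{E:average} becomes $13\pi$, so $\theta_\Om(1)\le\frac{13}2(\log2)\la\le5\la$.

In Lemma~\ref{L:upper} assume $\sqrt\la>10$ and take $t=\pi+\frac12\sqrt\la\log|x|$, which vanishes at $|x|=s=e^{-2\pi/\sqrt\la}>1/2$. Put $g=t$, and let $\phi=\sin t$ for $s<|x|\le1$ and $\phi=0$ for $|x|>1$. In the annulus $-\Delta\phi=\la\phi/(4|x|^2)$, so \eqref{E:pair} holds. The flux of $X$ through the circle $|x|=2$ is $2\pi/(\log2+2\pi/\sqrt\la)$. As $2\pi/\log2<10$, we obtain $\theta_\Om(1)\ge1-10/\sqrt\la$. Now \eqref{E:plane} follows as in the proof of Theorem~\ref{T:main}.

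\end{document}
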